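\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of the fractional Hardy inequality]{A short proof of Hardy's inequality for the fractional Laplace-Beltrami operator on symmetric spaces of noncompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the fractional Hardy inequalities of Bhowmik and Pusti on Riemannian symmetric spaces of noncompact type from one integration by parts and the spectral theorem. The proof needs no kernel estimate, covers all dimensions and ranks at once, and yields an explicit constant. We then give short proofs of their theorems on the Poisson operator and on Poincar\'e-Sobolev inequalities.
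\end{abstract}

\maketitle

\section{Introduction}
Fractional powers of a Laplacian are nonlocal, and inequalities for them are usually obtained from a description of some integral kernel. A basic example is Hardy's inequality
\begin{equation}\label{euclid}
\langle(-\Delta_{\R^n})^\sigma f,f\rangle\geq C\int_{\R^n}\frac{|f(x)|^2}{|x|^{2\sigma}}\,dx,\qquad 0<\sigma<n/2.
\end{equation}
Herbst \cite{Hb} found its best constant, and Frank, Lieb and Seiringer \cite{FLS} proved it for $\sigma<1$ by a ground state representation. On complete noncompact manifolds, first order Hardy inequalities were established by Carron \cite{C}.

Let $X$ be a Riemannian symmetric space of noncompact type, of dimension $n\geq2$ and of any rank. Let $\Delta$ be its Laplace-Beltrami operator, $|\rho|^2>0$ the bottom of the spectrum of $-\Delta$, and $|x|$ the distance from $x$ to the origin. Our main purpose is to give an elementary proof of the next two theorems, due to Bhowmik and Pusti \cite[Theorems 1.1 and 1.3]{BP}. We prove both with the constant
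\[
C_\sigma=\left(\frac{4}{(1-\sigma)^2}+\frac1{|\rho|^{2\sigma}}\right)^{-1}.
\]
The first has a non-homogeneous weight.

\begin{thm}\label{inhom}
For all $0<\sigma<1$, $y>0$ and $F\in H^\sigma(X)$,
\begin{multline*}
\langle(-\Delta)^\sigma F,F\rangle\geq C_\sigma\,y^{2\sigma}\bigg(\int_{|x|^2+y^2<1}\frac{|F(x)|^2}{(y^2+|x|^2)^{2\sigma}}\,dx\\
+\int_{|x|^2+y^2\geq1}\frac{|F(x)|^2}{(y^2+|x|^2)^{\sigma}}\,dx\bigg).
\end{multline*}
\end{thm}

The second has a homogeneous weight.

\begin{thm}\label{hom}
For all $0<\sigma<1$ and $F\in H^\sigma(X)$,
\[
\langle(-\Delta)^\sigma F,F\rangle\geq C_\sigma\left(\int_{|x|<1}\frac{|F(x)|^2}{|x|^{2\sigma}}\,dx+\int_{|x|\geq1}\frac{|F(x)|^2}{|x|^{\sigma}}\,dx\right).
\]
\end{thm}

In each theorem the second integral is controlled by the spectral gap alone. The first is controlled by the following inequality.

\begin{thm}\label{key}
For all $0<\sigma<1$ and $F\in H^\sigma(X)$,
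\[
\langle(-\Delta)^\sigma F,F\rangle\geq\frac{(1-\sigma)^2}{4}\int_X\frac{|F(x)|^2}{|x|^{2\sigma}}\,dx.
\]
\end{thm}

The proof in \cite{BP} passes through the extension problem, two-sided bounds for its Poisson kernel based on the heat kernel estimates of Anker and Ji \cite{AJ}, a singular integral formula for $(-\Delta)^\sigma$, analytic continuation in $\sigma$, and a ground state representation. Theorem \ref{key}, with an unspecified constant, is also a case of the much more general Stein-Weiss inequalities of Kassymov, Kumar and Ruzhansky \cite{KKR} (for $n\geq3$) and of Kumar, Ruzhansky and Zhang \cite{KRZ}. These rest on the kernel estimates of \cite{AJ} as well. Another possibility is to quote \eqref{euclid} and transfer it through a chart, using the invariance of fractional Sobolev spaces under cutoffs and diffeomorphisms.

The method closest to ours is to raise Carron's inequality $-\Delta\geq\frac{(n-2)^2}{4}|x|^{-2}$ to the power $\sigma$ by the L\"owner-Heinz theorem. Russ and Sire \cite{RS} use operator monotonicity in this way. It is quick when $n\geq3$, but it says nothing about the hyperbolic plane, where $|x|^{-2}$ is not locally integrable.

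We replace the first order Hardy inequality by a lower bound for $-\Delta$ by a bounded potential, one for each scale $t>0$. The potential is positive on the ball of radius $t$ and is allowed to be slightly negative outside it. We apply this bound to the part of $F$ with frequencies below $1/t$ and integrate in $t$. The positive contribution is linear in a small parameter and the negative one is quadratic, so the former wins. Two standard devices are involved: the vector field method for first order inequalities (see Mitidieri \cite{M}), and the splitting behind the quadratic $K$-functional of real interpolation (see \cite{BL}). No Euclidean Hardy inequality, Sobolev embedding, operator monotonicity or interpolation theorem is used.

\begin{rem}
We do not claim that our constants are optimal. In \cite{BP} there is also a sharp inequality whose weight is a quotient of two Poisson kernels. That statement and the kernel asymptotics are not treated here.
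\end{rem}

Our second topic is the Poisson operator $T_\sigma f(x,y)=f*P_y^\sigma(x)$, where $h_t$ is the heat kernel and
\begin{equation}\label{poisson}
P_y^\sigma=\frac{y^{2\sigma}}{4^\sigma\Gamma(\sigma)}\int_0^\infty h_t\,e^{-y^2/4t}\,\frac{dt}{t^{1+\sigma}}.
\end{equation}
It solves the Caffarelli-Silvestre extension problem on $X$ \cite{CS,ST,BGS}. Its Euclidean mapping properties were found by M\"ollers, \O rsted and Zhang \cite{MOZ}. The result on $X$ is \cite[Theorem 1.7]{BP}, to which we add the case $p=q$.

\begin{thm}\label{mapping}
Let $0<\sigma<1$.
\begin{enumerate}
\item $T_\sigma$ is a constant multiple of an isometry from $H^\sigma(X)$ into $H^{\sigma+1/2}(X\times\R_+)$.
\item $T_\sigma:L^p(X)\to L^q(X\times\R_+)$ is bounded if $1<p<\infty$ and $p\leq q\leq\frac{n+1}{n}p$, and also if $p=1$ and $1<q<\frac{n+1}{n}$.
\end{enumerate}
\end{thm}

Here too the spectral gap does the work, in place of the Poisson kernel asymptotics and the Kunze-Stein phenomenon.

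We end with the Poincar\'e-Sobolev inequality \cite[Theorem 1.11]{BP}, which extends a theorem of Mancini and Sandeep \cite{MS} on hyperbolic space. It also follows from \cite{CGM} or \cite{KRZ}. The pseudo-dimension $\nu$ is defined in Section 2.

\begin{thm}\label{ps}
Let $0<\sigma<\min\{\nu,n\}$ and $2<p\leq\frac{2n}{n-\sigma}$. There is $S>0$ such that
\[
\|(-\Delta-|\rho|^2)^{\sigma/4}u\|_2^2\geq S\|u\|_p^2,\qquad u\in H^{\sigma/2}(X).
\]
\end{thm}

Our proof assembles known devices, credited in Section 5, and avoids the Bessel-Green-Riesz kernel estimates. Sections 3, 4 and 5 are independent of one another, and Section 3 uses only \S2.1 and \S2.2.

\section{Preliminaries}
We list the standard facts that we use. The letter $C$ stands for a positive constant that may change from line to line.

\subsection{Notations}
Write $X=G/K$, with $G$ a connected noncompact semisimple Lie group with finite centre and $K$ a maximal compact subgroup. Put $r(x)=|x|$, the distance from $x$ to $o=eK$. The manifold $X$ is complete and simply connected, with nonpositive curvature. Hence $r^2$ is smooth, and the Laplacian comparison theorem \cite{GW} gives
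\begin{equation}\label{comparison}
|\nabla r|=1,\qquad r\Delta r\geq n-1\geq1\qquad\text{on }X\setminus\{o\}.
\end{equation}

\subsection{Function spaces on $X$}
The operator $-\Delta$ is essentially self-adjoint on $C_c^\infty(X)$ \cite{S}, and its spectrum is $[|\rho|^2,\infty)$. Let $E$ be its spectral resolution and $dE_F(\mu)=d\langle E(\mu)F,F\rangle$. The space $H^\sigma(X)$ consists of the $F\in L^2(X)$ for which
\[
\|F\|_{H^\sigma}^2=\langle(-\Delta)^\sigma F,F\rangle:=\int\mu^\sigma\,dE_F(\mu)
\]
is finite. In particular $\|F\|_{H^1}=\|\nabla F\|_2$, and
\begin{equation}\label{gap}
\langle(-\Delta)^\sigma F,F\rangle\geq|\rho|^{2\sigma}\|F\|_2^2.
\end{equation}
Since $C_c^\infty(X)$ is a core for $\Delta$, it is dense in $H^\sigma(X)$ for $0<\sigma\leq1$.

As in \cite{BP}, a function on $X\times\R_+$ is identified with its even extension in $y$. The norm of $H^s(X\times\R_+)$ is $\|(-\Delta-\partial_y^2)^{s/2}u\|_{L^2(X\times\R)}$.

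\subsection{Fourier analysis on $X$}
We refer to \cite{GV,H1,H2}. Let $G=KAN$ be an Iwasawa decomposition, $H:G\to\mathfrak a$ the associated projection, and $l=\dim\mathfrak a$. Let $\rho$ be the half sum of the positive roots with multiplicity, $\Sigma_0^+$ the set of positive indivisible roots, and $\nu=l+2|\Sigma_0^+|$. For $\la\in\mathfrak a^*$ and $k\in K$ put
\[
e_{\la,k}(x)=e^{-(i\la+\rho)H(x^{-1}k)},\qquad\widetilde f(\la,k)=\int_Xf\,\overline{e_{\la,k}}\,dx.
\]
This transform turns $-\Delta$ into multiplication by $|\la|^2+|\rho|^2$. With $d\omega(\la)$ a suitable multiple of $|{\bf c}(\la)|^{-2}d\la$, the Plancherel and inversion formulas are
\[
\|f\|_2^2=\iint|\widetilde f|^2\,dk\,d\omega,\qquad f(x)=\iint\widetilde f(\la,k)\,e_{\la,k}(x)\,dk\,d\omega(\la).
\]
We use the second only when $f\in L^2(X)$ and $\widetilde f$ has bounded support. By the Gindikin-Karpelevich formula,
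\begin{equation}\label{cfun}
|{\bf c}(\la)|^{-2}\leq C|\la|^{\nu-l}\quad(|\la|\leq1),\qquad|{\bf c}(\la)|^{-2}\leq C|\la|^{n-l}\quad(|\la|\geq1).
\end{equation}
The spherical functions $\phi_\la$ are $K$-biinvariant and satisfy $|\phi_\la|\leq\phi_0\leq1=\phi_\la(e)$, together with
\begin{equation}\label{product}
\int_Ke_{\la,k}(x)\overline{e_{\la,k}(z)}\,dk=\phi_\la(z^{-1}x),\qquad\int_K\phi_0(xkz)\,dk=\phi_0(x)\phi_0(z).
\end{equation}
Moreover $\phi_0>0$, and $\phi_0\in L^s(X)$ for every $s>2$.

\subsection{Heat kernel on $X$}
We have $e^{t\Delta}f=f*h_t$, where $h_t>0$ and $\int_Xh_t=1$. The inversion formula for $h_t$ and \eqref{cfun} give, for all $t>0$,
\begin{equation}\label{heat}
\|h_t\|_\infty\leq C\int_{\mathfrak a^*}e^{-t(|\la|^2+|\rho|^2)}(|\la|^2+|\rho|^2)^{(n-l)/2}\,d\la\leq Ct^{-n/2}.
\end{equation}

\section{Fractional Hardy inequalities}
We begin with the first order inequality at scale $t$.

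\begin{lem}\label{local}
Let $0<a<1$ and $t>0$. Put $v=a$ on $\{r<t\}$ and $v=-a^2t^2/r^2$ on $\{r\geq t\}$. Then
\[
t^2\|\nabla g\|_2^2\geq\int_Xv\,|g|^2\,dx,\qquad g\in H^1(X).
\]
\end{lem}

\begin{proof}
As $v$ is bounded, we may assume $g\in C_c^\infty(X)$. The vector field
\[
Z=\frac{a\,r\nabla r}{\max\{t,r\}^2}
\]
is locally Lipschitz, so an integration by parts gives
\[
0\leq\int_X|\nabla g+gZ|^2\,dx=\|\nabla g\|_2^2-\int_X\left(\dv Z-|Z|^2\right)|g|^2\,dx.
\]
Now use \eqref{comparison}. For $0<r<t$ we have $\dv Z=a(r\Delta r+1)/t^2\geq2a/t^2$ and $|Z|^2\leq a/t^2$. For $r>t$ we have $\dv Z=a(r\Delta r-1)/r^2\geq0$ and $|Z|^2=a^2/r^2$. In both cases $\dv Z-|Z|^2\geq v/t^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
By density and Fatou's lemma we may assume $F\in C_c^\infty(X)$. Then $I=\int_X|F|^2r^{-2\sigma}dx$ is finite, because $2\sigma<n$.

Let $a$, $t$, $v$ be as in Lemma \ref{local}, and let $g=E([0,t^{-2}])F\in H^1(X)$. By the spectral theorem and the lemma,
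\begin{align*}
\int\min\{1,t^2\mu\}\,dE_F(\mu)&=\|F-g\|_2^2+t^2\|\nabla g\|_2^2\\
&\geq\int_X\left(|F-g|^2+v|g|^2\right)dx\ \geq\ \int_X\frac{v}{1+v}\,|F|^2\,dx.
\end{align*}
The last step completes a square: the two integrands differ by $|F-(1+v)g|^2/(1+v)$, and $1+v\geq1-a^2>0$. The function $(1-a^2)v/(1+v)$ equals $a(1-a)$ for $r<t$, and is at least $-a^2t^2/r^2$ for $r\geq t$. Therefore
\begin{equation}\label{scale}
a(1-a)\int_{r<t}|F|^2\,dx\leq\int\min\{1,t^2\mu\}\,dE_F(\mu)+a^2\int_{r\geq t}\frac{t^2}{r^2}\,|F|^2\,dx.
\end{equation}

Integrate \eqref{scale} against $dm(t)=2\sigma(1-\sigma)t^{-1-2\sigma}dt$ on $(0,\infty)$. We have
\[
\int_r^\infty dm(t)=(1-\sigma)\,r^{-2\sigma},\qquad\int_0^r\frac{t^2}{r^2}\,dm(t)=\sigma\,r^{-2\sigma},
\]
and adding these with $r=\mu^{-1/2}$ gives $\int_0^\infty\min\{1,t^2\mu\}\,dm(t)=\mu^\sigma$. Tonelli's theorem thus yields
\[
a(1-a)(1-\sigma)\,I\leq\langle(-\Delta)^\sigma F,F\rangle+a^2\sigma\,I.
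\]
This says that $a(1-\sigma-a)\,I\leq\langle(-\Delta)^\sigma F,F\rangle$. Take $a=(1-\sigma)/2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{inhom} and \ref{hom}]
Theorem \ref{key} and \eqref{gap} give
\[
C_\sigma\int_X\left(|x|^{-2\sigma}+1\right)|F(x)|^2\,dx\leq\langle(-\Delta)^\sigma F,F\rangle.
\]
The weight on the left dominates those of both theorems. For Theorem \ref{hom} this is clear. For Theorem \ref{inhom}, the inequalities $y^2+|x|^2\geq y|x|$ and $y^2+|x|^2\geq y^2$ give
\[
\frac{y^{2\sigma}}{(y^2+|x|^2)^{2\sigma}}\leq|x|^{-2\sigma},\qquad\frac{y^{2\sigma}}{(y^2+|x|^2)^{\sigma}}\leq1.\qedhere
\]
\end{proof}

\begin{rem}
Symmetry played no role. Theorem \ref{key} holds, with the same proof and constant, on every Cartan-Hadamard manifold of dimension at least two. Theorems \ref{inhom} and \ref{hom} hold on any such manifold with a spectral gap, with $|\rho|^2$ replaced by the bottom of the spectrum.
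\end{rem}

\section{Mapping properties of the Poisson operator}
Put $Uf(x,y)=e^{y^2\Delta}f(x)$. The substitution $s=y^2/4t$ in \eqref{poisson} shows that $T_\sigma f$ is an average of dilates of $Uf$:
\begin{equation}\label{average}
T_\sigma f(x,y)=\frac1{\Gamma(\sigma)}\int_0^\infty Uf\Big(x,\frac{y}{2\sqrt s}\Big)\,e^{-s}s^{\sigma-1}\,ds.
\end{equation}

\begin{proof}[Proof of Theorem \ref{mapping}]
(1) Write $\mu=|\la|^2+|\rho|^2$. The unitary Fourier transform of $y\mapsto e^{-\mu y^2/4s}$ is $(2s/\mu)^{1/2}e^{-s\xi^2/\mu}$. By \eqref{average}, the transform of $T_\sigma f$ in both variables is therefore
\[
\sqrt2\,\frac{\Gamma(\sigma+\frac12)}{\Gamma(\sigma)}\,\mu^\sigma(\mu+\xi^2)^{-\sigma-1/2}\,\widetilde f(\la,k).
\]
Since $\int_\R(\mu+\xi^2)^{-\sigma-1/2}d\xi=\mu^{-\sigma}\sqrt\pi\,\Gamma(\sigma)/\Gamma(\sigma+\frac12)$, the Plancherel formula gives
\[
\|T_\sigma f\|_{H^{\sigma+1/2}}^2=\frac{2\sqrt\pi\,\Gamma(\sigma+\frac12)}{\Gamma(\sigma)}\,\|f\|_{H^\sigma}^2.
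\]

(2) The dilation in \eqref{average} multiplies the $L^q$ norm by $(2\sqrt s)^{1/q}$. By Minkowski's inequality it is enough to bound $U$.

Let $1\leq p\leq q$ and $1<q<\infty$. The operator $e^{t\Delta}$ is a contraction on $L^1$ and $L^\infty$ and has norm $e^{-|\rho|^2t}$ on $L^2$. By the Riesz-Thorin theorem its norm on $L^q$ is at most $e^{-ct}$, for some $c>0$. By \eqref{heat} and Young's inequality, its norm from $L^p$ to $L^q$ is at most $Ct^{-\frac n2(\frac1p-\frac1q)}$. Composing the two bounds with $t=y^2/2$, we get
\[
\|Uf(\cdot,y)\|_q^q\leq C\,y^{-n(q/p-1)}e^{-cqy^2/2}\,\|f\|_p^q.
\]
This is integrable on $(0,\infty)$ when $q<\frac{n+1}np$.

For $q=\frac{n+1}np$ with $p>1$ we use the weak type argument of \cite{MOZ,BP}. By \eqref{heat}, $|Uf(x,y)|>\tau$ forces $y<b=(C\|f\|_1/\tau)^{1/n}$. Since $\|Uf(\cdot,y)\|_1\leq\|f\|_1$, the set $\{|Uf|>\tau\}$ has measure at most
\[
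b\,\|f\|_1/\tau=C\left(\|f\|_1/\tau\right)^{(n+1)/n}.
\]
So $U$ is of weak type $(1,\frac{n+1}n)$. It is also bounded on $L^\infty$, and the Marcinkiewicz theorem finishes the proof.
\end{proof}

\section{Poincar\'e-Sobolev inequality}
Low frequencies are handled by the following known form of the Kunze-Stein phenomenon. Its proof is Herz's argument \cite{Hz} combined with H\"older's inequality; compare the convolution estimate of Anker, Pierfelice and Vallarino \cite{APV}.

\begin{lem}\label{restriction}
Let $2<p<\infty$ and $p'=p/(p-1)$. Then $\int_K|\widetilde f(\la,k)|^2\,dk\leq C\|f\|_{p'}^2$ for all $\la\in\mathfrak a^*$ and $f\in C_c^\infty(X)$.
\end{lem}

\begin{proof}
Put $\psi=|f|^{p'/2}$, $\kappa(x,z)=\phi_0(z^{-1}x)^{p/2}$ and $B=\int_X\phi_0^{1+p/2}<\infty$. By \eqref{product}, $\kappa$ is symmetric and $\int_X\kappa(x,z)\phi_0(z)\,dz=B\phi_0(x)$. Schur's test gives
\[
\iint\psi(x)\psi(z)\kappa(x,z)\,dx\,dz\leq B\|\psi\|_2^2.
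\]
Using \eqref{product} again, and then H\"older's inequality, we obtain
\begin{align*}
\int_K|\widetilde f(\la,k)|^2\,dk&\leq\iint|f(x)|\,|f(z)|\,\phi_0(z^{-1}x)\,dx\,dz\\
&=\iint\big(\psi(x)\psi(z)\kappa(x,z)\big)^{2/p}\big(\psi(x)^2\psi(z)^2\big)^{1-2/p}\,dx\,dz\\
&\leq B^{2/p}\|\psi\|_2^{4/p'}=B^{2/p}\|f\|_{p'}^2.\qedhere
\end{align*}
\end{proof}

For high frequencies we follow the proof of the Sobolev embedding by Chemin and Xu \cite{CX}.

\begin{proof}[Proof of Theorem \ref{ps}]
Normalize $u$ so that $\iint|\la|^\sigma|\widetilde u|^2\,dk\,d\omega=1$. We must show that $\|u\|_p\leq C$. Write $u=u_0+w$, where $\widetilde u_0=1_{\{|\la|\leq1\}}\widetilde u$.

For $f\in C_c^\infty(X)$, the Cauchy-Schwarz inequality and Lemma \ref{restriction} give
\[
|\langle u_0,f\rangle|^2\leq C\|f\|_{p'}^2\int_{|\la|\leq1}|\la|^{-\sigma}\,d\omega(\la).
\]
The integral is finite by \eqref{cfun}, since $\sigma<\nu$. Hence $\|u_0\|_p\leq C$.

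For $R>0$ define $w_R$ by $\widetilde w_R=1_{\{1<|\la|\leq R\}}\widetilde u$. By \eqref{product}, $\int_K|e_{\la,k}(x)|^2dk=1$. So the inversion formula, the Cauchy-Schwarz inequality and \eqref{cfun} give
\[
\|w_R\|_\infty\leq\Big(\int_{1<|\la|\leq R}|\la|^{-\sigma}\,d\omega(\la)\Big)^{1/2}\leq C_0R^{n/p}.
\]
Here we used $0<n-\sigma\leq2n/p$ for $R>1$, while $w_R=0$ for $R\leq1$.

Given $\tau>0$, choose $R$ with $2C_0R^{n/p}=\tau$. Then $|w|>\tau$ implies $|w-w_R|>\tau/2$, so the set $\{|w|>\tau\}$ has measure at most $4\tau^{-2}\|w-w_R\|_2^2$. Multiply by $p\tau^{p-1}$ and integrate in $\tau$. By the Plancherel formula and Tonelli's theorem,
\begin{align*}
\|w\|_p^p&\leq4p\iint_{|\la|>1}|\widetilde u|^2\Big(\int_0^{2C_0|\la|^{n/p}}\tau^{p-3}\,d\tau\Big)\,dk\,d\omega\\
&=C\iint_{|\la|>1}|\la|^{n(1-2/p)}|\widetilde u|^2\,dk\,d\omega\leq C,
\end{align*}
because $p>2$ and $n(1-2/p)\leq\sigma$.
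\end{proof}

\end{document}
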